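\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\um}{\underline{m}}
\DeclareMathOperator{\tr}{\mathsf{Tr}}
\DeclareMathOperator{\im}{\mathsf{Im}}

\begin{document}

\title{Eigenvectors of large sample covariance matrices from their
eigenvalues: a short proof of the Ledoit-P\'ech\'e theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_N$ be a large sample covariance matrix with population covariance
$\Sigma_N$. Ledoit and P\'ech\'e described the overlaps between the
eigenvectors of these two matrices by finding the almost sure limit of
$\frac1N\tr[(S_N-zI)^{-1}g(\Sigma_N)]$. Their formula generalizes the
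Mar\v{c}enko-Pastur equation. We show that it also follows from the
Mar\v{c}enko-Pastur theorem by elementary calculus: one multiplies $\Sigma_N$
by $I+tg(\Sigma_N)$, differentiates in $t$, and integrates in $z$. We also
settle the case where $g$ is discontinuous at an atom of the limiting
population spectrum, in which the original statement needs a correction.
\end{abstract}

\section{Introduction and Overview of the Results}

\subsection{Model and results}

Let $p$ observations of an $N$-dimensional vector be stored as the columns of
$\Sigma_N^{1/2}X_N$, and form their sample covariance matrix
$$S_N=\frac1p\,\Sigma_N^{1/2}X_NX_N^*\Sigma_N^{1/2}.$$
We keep the notation and the hypotheses of Ledoit and P\'ech\'e \cite{LP}:
\begin{itemize}
\item $(H_1)$ the entries of the $N\times p$ matrix $X_N$ are i.i.d., real or
complex, centered and of variance one, and their twelfth absolute moment is
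bounded uniformly in $N$;
\item $(H_2)$ $\Sigma_N$ is Hermitian, positive definite, possibly random, and
independent of $X_N$;
\item $(H_3)$ the ratio $p/N$ has a limit $\gamma\in(0,\infty)$;
\item $(H_4)$ almost surely, the empirical spectral distribution (e.s.d.)
$H_N$ of $\Sigma_N$ converges weakly to a nonrandom probability distribution
$H$ supported in $[h_1,h_2]\subset(0,\infty)$.
\end{itemize}
The eigenvalues and orthonormal eigenvectors are written $(\lambda_i,u_i)$ for
$S_N$ and $(\tau_j,v_j)$ for $\Sigma_N$, and $F_N$ is the e.s.d.\ of $S_N$. We
identify distribution functions with measures. The Stieltjes transform of a
distribution $F$ is $m_F(z)=\int(\lambda-z)^{-1}dF(\lambda)$, for $z$ in
$\C^+=\{z:\im z>0\}$.

The sample eigenvalues are governed by the classical theorem of Mar\v{c}enko
and Pastur \cite{MP}, in the version due to Silverstein \cite{S95}. For entries
whose law varies with $N$, see also \cite[Chapter 4]{BS} and \cite{Pan}. We
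state it under the same hypotheses as \cite{LP}, where it is also taken as
known.

\begin{theo}[\cite{MP,S95}]\label{theo:MP}
If $(H_1)$--$(H_4)$ hold, then almost surely $F_N$ converges weakly to a
nonrandom probability distribution $F$. For every $z\in\C^+$,
\begin{equation}\label{eq:MP}
m_F(z)=\int K_z(\tau)\,dH(\tau),\qquad
K_z(\tau):=\frac{1}{\tau\,[1-\gamma^{-1}-\gamma^{-1}z\,m_F(z)]-z}.
\end{equation}
\end{theo}

We shall use the customary companion form of this equation. The function
$\um(z)=\gamma^{-1}m_F(z)-(1-\gamma^{-1})/z$ is the Stieltjes transform of the
limiting e.s.d.\ of $p^{-1}X_N^*\Sigma_NX_N$. It is therefore holomorphic,
takes its values in $\C^+$, and satisfies $|\um(z)|\le1/\im z$. Substitution in
\eqref{eq:MP} gives
\begin{equation}\label{eq:companion}
zK_z(\tau)=-\frac1{1+\tau\,\um(z)},\qquad
z=-\frac1{\um(z)}+\frac1\gamma\int\frac{\tau\,dH(\tau)}{1+\tau\,\um(z)}.
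\end{equation}

Theorem \ref{theo:MP} makes no mention of eigenvectors. To study them, Ledoit
and P\'ech\'e introduced, for a bounded real function $g$, the functional
$$\Theta_N^g(z)=\frac1N\tr\left[(S_N-zI)^{-1}g(\Sigma_N)\right]
=\frac1N\sum_{i,j=1}^N\frac{|u_i^*v_j|^2\,g(\tau_j)}{\lambda_i-z}.$$
Since $(H_4)$ allows some of the $\tau_j$ to lie outside $[h_1,h_2]$, we take
$g$ to be defined on $(0,\infty)$. A function given only on $[h_1,h_2]$ can be
extended by its values at the two endpoints, which creates no new
discontinuity. Our purpose is to give a short proof of the main theorem of
\cite{LP}.

\begin{theo}[\cite{LP}]\label{theo:main}
Suppose that $(H_1)$--$(H_4)$ hold. Let $g$ be a bounded real function with
finitely many discontinuities. If one of them, $\nu$, is an atom of $H$,
suppose that
\begin{equation}\label{eq:atom}
H_N(\{\nu\})\longrightarrow H(\{\nu\})\quad\text{a.s.}
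\end{equation}
Then almost surely, for all $z\in\C^+$,
\begin{equation}\label{eq:LP}
\Theta_N^g(z)\longrightarrow\Theta^g(z):=
\int\frac{g(\tau)\,dH(\tau)}{\tau\,[1-\gamma^{-1}-\gamma^{-1}z\,m_F(z)]-z}.
\end{equation}
\end{theo}

The proviso \eqref{eq:atom} does not appear in \cite{LP}, but the statement is
false if it is simply dropped. Section \ref{sec:atoms} gives a counterexample,
together with a version of the theorem that needs no proviso. The formulas of
\cite{LP} for the limiting overlaps and for nonlinear shrinkage are obtained
there from \eqref{eq:LP} by Stieltjes inversion, a step that we do not repeat.

\subsection{Earlier Proofs vs.\ Perturbation of the Population}

In addition to Theorem \ref{theo:MP}, the proof in \cite{LP} uses a moment
bound for quadratic forms and the removal of one column of $X_N$ at a time.
These tools give the case $g(\tau)=\tau$, and then a recursion for the powers
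of $\tau$. Polynomial approximation and an induction on the number of
discontinuities follow.

A second route is to approximate the whole resolvent by the matrix
$K_z(\Sigma_N)$, or by a finite-$N$ version of it. Results of this kind are due
to Bai, Miao and Pan \cite{BMP}, Rubio and Mestre \cite{RM}, Louart and
Couillet \cite{LC} and, on local scales, Knowles and Yin \cite{KY}. Stark and
D\"ornemann \cite{SD} have recently pointed out a gap in \cite{RM} and given an
independent proof. This route yields finer information than \eqref{eq:LP}, and
it again requires estimates on resolvents with a column removed. The short
proof of Benaych-Georges \cite{BG} uses Stein's formula and concentration of
measure instead. It is written for Gaussian entries and $g(\tau)=\tau$, and
gives convergence in probability.

Each of these arguments runs a proof of the Mar\v{c}enko-Pastur type with a
weight inserted in the trace. We use only the \emph{statement} of Theorem
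\ref{theo:MP}. If $\Sigma_N$ is replaced by $(I+tg(\Sigma_N))\Sigma_N$, then at
$t=0$ a simple eigenvalue $\lambda_i$ moves with velocity
$$\lambda_i\sum_{j=1}^N|u_i^*v_j|^2g(\tau_j).$$
The overlaps can thus be read from the motion of the eigenvalues, and Theorem
\ref{theo:MP} locates the eigenvalues for every $t$. It remains to compare two
first-order expansions in $t$. This requires no further probabilistic
estimate, no approximation of $g$, and no bound on $\|\Sigma_N\|$. On the other
hand, it provides no rate of convergence.

The ingredients have precedents. The velocity above is the Hellmann-Feynman
formula of perturbation theory \cite{Kato}; it is used, for instance, in
\cite[Appendix D]{Seddik} to obtain the overlap of an outlying eigenvector from
the position of the outlier. Dobriban \cite{Dobriban} computed the derivative
of the map $H\mapsto F$ for a testing problem, and Lemma \ref{lem:limit} is a
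variant of that computation. Differentiating a limiting trace in an auxiliary
parameter is a familiar device in the analysis of ridge regression
\cite{HMRT,IL}. What we have not seen elsewhere is the deduction of Theorem
\ref{theo:main} from Theorem \ref{theo:MP} alone.

\subsection{Discontinuities at Atoms of the Population Spectrum}
\label{sec:atoms}

Take $\Sigma_N=(1+1/N)I$, $H=\delta_1$, $[h_1,h_2]=[1,2]$ and
$g=\bone_{(1,\infty)}$. Then $\Theta_N^g=m_{F_N}$ tends to $m_F\neq0$, whereas
$\Theta^g=0$. If $\Sigma_N$ is replaced by $I$ for even $N$, then $\Theta^g_N$
has no limit at all. The next result shows that the only possible obstruction
is the replacement of $H_N$ by $H$ in the integral.

\begin{theo}\label{theo:general}
Suppose that $(H_1)$--$(H_4)$ hold, and let $g$ be any bounded real Borel
function. Then almost surely, for all $z\in\C^+$,
$$\mathcal E_N(z):=\Theta_N^g(z)-\int K_z(\tau)\,g(\tau)\,dH_N(\tau)
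\longrightarrow0.$$
In particular, \eqref{eq:LP} holds if and only if
$\int K_z\,g\,dH_N\to\int K_z\,g\,dH$, a condition that does not involve $X_N$.
\end{theo}

Every case in which the original statement is true is therefore covered. We
prove Theorem \ref{theo:main} in Section \ref{sec:main}. Section
\ref{sec:general}, which is needed only to go beyond \eqref{eq:atom}, derives
Theorem \ref{theo:general} from the same argument.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

We perturb the population and expand the Stieltjes transform of the sample
eigenvalues to first order, once for finite $N$ and once in the limit. The
theorem will follow by equating the two coefficients.

By linearity we may assume that $|g|\le1$. All that we need to know about $g$,
besides this bound, is that
\begin{equation}\label{eq:joint}
\mu_N:=\frac1N\sum_{j=1}^N\delta_{(\tau_j,\,g(\tau_j))}
\quad\text{converges weakly, a.s., to a nonrandom law }\mu .
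\end{equation}
This holds with $\mu$ the image of $H$ under $\tau\mapsto(\tau,g(\tau))$.
Indeed, the masses at the atoms of $H$ where $g$ is discontinuous converge by
\eqref{eq:atom}. Once these are removed from $H_N$ and $H$, the function $g$ is
continuous almost everywhere for the limit, and the continuous mapping theorem
applies. The law $\mu$ is supported in $[h_1,h_2]\times[-1,1]$, and by
\eqref{eq:companion} our goal is to show that
\begin{equation}\label{eq:goal}
A_N(z):=z\,\Theta_N^g(z)\longrightarrow
A(z):=-\int\frac{w\,d\mu(\tau,w)}{1+\tau\,\um(z)}.
\end{equation}

Put $G=g(\Sigma_N)$. For $0<t\le\frac12$, the population covariance
$(I+tG)\Sigma_N$ satisfies $(H_2)$. It also satisfies $(H_4)$: its limiting
e.s.d.\ is the image of $\mu$ under $(\tau,w)\mapsto(1+tw)\tau$, which is
supported in $[h_1/2,3h_2/2]$. Since $G$ commutes with $\Sigma_N$, the
corresponding sample covariance matrix is
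$$S_{N,t}=(I+tG)^{1/2}S_N(I+tG)^{1/2}.$$
By Theorem \ref{theo:MP}, its e.s.d.\ $F_{N,t}$ converges a.s.\ to a nonrandom
limit $F_t$, whose companion transform we denote by $\um_t$. Primes will denote
derivatives in $z$.

\begin{lemme}\label{lem:finite}
Let $z\in\C^+$, $y=\im z$ and $\kappa=1+|z|/y$. For all $N$ and
$0<t\le\frac12$,
$$|A_N'(z)|\le\frac\kappa y\qquad\text{and}\qquad
\left|m_{F_{N,t}}(z)-m_{F_N}(z)+tA_N'(z)\right|\le\frac{2\kappa^2}{y}\,t^2 .$$
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:finite}}
Let $R=(S_N-zI)^{-1}$. We have $\|R\|\le1/y$ and $S_NR=I+zR$, so that
$\|S_NR\|\le\kappa$. Since $(zR)'=R+zR^2=S_NR^2$,
$$A_N'(z)=\frac1N\tr\left[GS_NR^2\right],$$
which gives the first bound. Next, the matrix
$$R_t:=\left((I+tG)S_N-zI\right)^{-1}
=(I+tG)^{1/2}(S_{N,t}-zI)^{-1}(I+tG)^{-1/2}$$
has normalized trace $m_{F_{N,t}}(z)$ and norm at most $2/y$. The resolvent
identity $R_t=R-tR_tGS_NR$, applied twice, yields
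$$R_t=R-t\,RGS_NR+t^2R_t\,(GS_NR)^2 .$$
Taking normalized traces gives the second bound. $\square$

\begin{lemme}\label{lem:limit}
For each $z\in\C^+$, as $t\to0^+$,
$$m_{F_t}(z)-m_F(z)+tA'(z)=O(t^2).$$
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:limit}}
Letting $N\to\infty$ in Lemma \ref{lem:finite} shows that
$\um_t-\um=\gamma^{-1}(m_{F_t}-m_F)$ is $O(t)$ at the point $z$. The function
$$Z(t,\zeta)=-\frac1\zeta+\frac1\gamma
\int\frac{(1+tw)\tau}{1+(1+tw)\tau\zeta}\,d\mu(\tau,w)$$
is smooth on $(-1,1)\times\C^+$ and holomorphic in $\zeta$. Equation
\eqref{eq:companion}, written for the two populations, reads
$$Z(t,\um_t(z))=z=Z(0,\um(z)).$$
Apply Taylor's formula at the point $(0,\um(z))$ to the left-hand side, and
differentiate the second equality in $z$. With the partial derivatives taken at
that point, we obtain
$$t\,\partial_tZ+(\um_t-\um)\,\partial_\zeta Z=O(t^2),\qquad
\um'\,\partial_\zeta Z=1 .$$
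Multiplying the first relation by $\gamma\,\um'$ proves the lemma, because
$$\gamma\,\um'\,\partial_tZ
=\int\frac{w\,\tau\,\um'(z)}{(1+\tau\,\um(z))^2}\,d\mu(\tau,w)=A'(z).
\qquad\square$$

\paragraph{}
We can now prove \eqref{eq:goal}. Fix an outcome in the event of probability
one on which $\mu_N\to\mu$, $F_N\to F$, and $F_{N,t}\to F_t$ for
$t=\frac12,\frac13,\dots$ For these $t$ and any $z\in\C^+$, subtracting the two
lemmas gives $\limsup_N|A_N'(z)-A'(z)|=O(t)$. The left-hand side does not
depend on $t$, so $A_N'\to A'$ everywhere on $\C^+$. By Lemma \ref{lem:finite},
the $A_N'$ are uniformly bounded on compact sets. We may therefore integrate
along the segment from $ir$ to $z$ and conclude that, for every $r>0$,
\begin{equation}\label{eq:constant}
\limsup_N|A_N(z)-A(z)|=\limsup_N|A_N(ir)-A(ir)| .
\end{equation}
For large $r$, both $A_N(ir)$ and $A(ir)$ are close to $-\int w\,d\mu$. Indeed,
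\begin{align*}
A_N(ir)&=-\int w\,d\mu_N
+\frac1N\sum_{k=1}^N\frac{\lambda_k}{\lambda_k-ir}\,u_k^*Gu_k,\\
A(ir)&=-\int w\,d\mu+\int\frac{w\,\tau\,\um(ir)}{1+\tau\,\um(ir)}\,d\mu .
\end{align*}
As $|u_k^*Gu_k|\le1$ and $|\um(ir)|\le1/r$, for $r>h_2$ the right-hand side of
\eqref{eq:constant} is at most
$$\int\frac{\lambda}{|\lambda-ir|}\,dF(\lambda)+\frac{h_2}{r-h_2}.$$
This tends to $0$ as $r\to\infty$. Hence \eqref{eq:goal} holds for all
$z\in\C^+$, and Theorem \ref{theo:main} is proved. $\square$

\begin{rem}
Hypothesis $(H_1)$ was used only through Theorem \ref{theo:MP}. When the law of
the entries does not depend on $N$, that theorem needs no moment beyond the
second \cite{S95}. The same is then true of Theorem \ref{theo:main}.
\end{rem}

\section{Proof of Theorem \ref{theo:general}}\label{sec:general}

For a general $g$, condition \eqref{eq:joint} may hold only along subsequences.
This is enough to control the mean of $\mathcal E_N(z)$, and a standard
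concentration inequality controls the fluctuations. Assume again that
$|g|\le1$, fix $z\in\C^+$, and put $y=\im z$. We have $|\Theta_N^g(z)|\le1/y$,
and $|1+\tau\um|\ge\im\um/|\um|$ for real $\tau$. Thus $K_z$ is bounded and
continuous on $\R$, and $\mathcal E_N(z)$ is bounded by a constant, locally
uniformly in $z$.

Suppose first that the $\Sigma_N$ are nonrandom. The sequence $(\mu_N)$ is
tight, so every subsequence has a further subsequence converging to some law
$\mu$ with first marginal $H$. Theorem \ref{theo:MP} is valid along
subsequences, since the omitted indices can be filled with diagonal matrices
having the required limiting e.s.d. The proof of \eqref{eq:goal} therefore
applies along our subsequence, and both terms of $\mathcal E_N(z)$ tend a.s.\
to $\int wK_z(\tau)\,d\mu$. By bounded convergence, $\E\,\mathcal E_N(z)\to0$
along that subsequence, and hence along the whole sequence. If the $\Sigma_N$
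are random, we apply this to each realization satisfying $H_N\to H$ and use
$(H_2)$ to get
\begin{equation}\label{eq:mean}
\E\left[\mathcal E_N(z)\mid\Sigma_N\right]\longrightarrow0\quad\text{a.s.}
\end{equation}

We now use the bounded differences inequality \cite{McD}: if a real function
$f$ of $p$ independent variables changes by at most $d$ when any one of them is
changed, then
$\mathbb P(|f-\E f|\ge\varepsilon)\le2\exp(-2\varepsilon^2/(pd^2))$. Changing
one column of $X_N$ alters $S_N$, and therefore $(S_N-zI)^{-1}$, by a matrix of
rank at most $2$. The change in the resolvent has norm at most $2/y$, so
$\mathcal E_N(z)$ moves by at most $4/(Ny)$. Treating the real and imaginary
parts separately, conditionally on $\Sigma_N$, we find
$$\mathbb P\Big(\big|\mathcal E_N(z)-\E[\mathcal E_N(z)\mid\Sigma_N]\big|
\ge\varepsilon\Big)\le4\exp\left(-\frac{\varepsilon^2y^2N^2}{16\,p}\right).$$
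This is summable by $(H_3)$. The Borel-Cantelli lemma and \eqref{eq:mean} give
$\mathcal E_N(z)\to0$ a.s. Finally, the $\mathcal E_N$ are holomorphic and
locally uniformly bounded, hence equicontinuous on compact sets. Almost sure
convergence on a countable dense set thus extends to all of $\C^+$. $\square$

\end{document}
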